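\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\V{{\cal V}}
\def\E{{\cal E}}
\def\CP{{{\mathbb C}{\rm P}}}
\def\Aut{{\rm Aut}}
\def\dd{{\sf d}}
\def\one{{\bf 1}}
\def\tX{{\widetilde X}}
\def\tY{{\widetilde Y}}
\def\tH{{\widetilde H}}
\def\la{\langle\!\langle}
\def\ra{\rangle\!\rangle}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
}

\title{The algebra of tree series and the cycles swept out
in moduli spaces of curves by ramified coverings of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zvonkine proved that the series counting genus $g$ coverings of the
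sphere with prescribed ramification lie in the algebra
$\A=\Q[X,X^{-1}]$, where $X=1-\sum n^{n-1}q^n/n!$.

We let $j$ ramification points move, so that the covering curves sweep
out a $j$-dimensional cycle in the moduli space of stable curves. For
all genera, dimensions and ramification types, we prove that the series
of these cycles is a Laurent polynomial in $X$ with coefficients in the
Chow group.

We also find the exact order of its pole and the leading coefficient.
As the number of sheets grows, the suitably normalized cycles converge
to a class $\pi_*(\psi^2\cdots\psi^2)$ that does not depend on the
ramification orders.
\end{abstract}

\tableofcontents

\section{Introduction}

Put
$$
Y=\sum_{n\geq1}\frac{n^{n-1}}{n!}\,q^n,\qquad
Z=\sum_{n\geq1}\frac{n^n}{n!}\,q^n,\qquad X=1-Y.
$$
Then $1+Z=1/X$, so $\A=\Q[Y,Z]$ is the algebra of Laurent polynomials
in~$X$. D.~Zvonkine~\cite{Z1} found $\A$ in two problems: in integrals
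over moduli spaces involving an arbitrary cohomology class $\beta$, and
in the counting of ramified coverings. We show that an arbitrary class
$\beta$ can be integrated over {\em families} of coverings without
leaving~$\A$, and we compute the leading term of the result.

\paragraph{SECTION~\ref{Sec:A}} recalls some facts about $\A$ and
about the string and dilaton relations.

\begin{notation}
We write $R_j(\oM_{g,p})$ for the tautological part of the rational
Chow group of $j$-cycles. If $\pi:\oM_{g,p+l}\to\oM_{g,p}$ is the
forgetful map, we put
$$
K_l=\frac1{l!}\,\pi_*(\psi_{p+1}^2\cdots\psi_{p+l}^2).
$$
This class has codimension $l$; for instance, $K_1=\kappa_1$. We also put
$$
w_b=\frac{b^b}{b!},\qquad
A_b=b!\sum_{b'+b''=b,\ b',b''\geq1}w_{b'}w_{b''}.
$$
\end{notation}

\paragraph{SECTION~\ref{Sec:mult}} organizes families of coverings into
an algebra, in which the motion of a ramification point is described by
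a differential equation.

\paragraph{SECTION~\ref{Sec:cycles}} proves that the series of Hurwitz
cycles lie in $\A$.

Say that a covering has {\em type} $(b_1,\dots,b_m)$ over a point if
$m$ preimages of this point are distinguished and numbered, their
multiplicities are $b_1,\dots,b_m\geq1$, and the other preimages are
simple. Fix nonempty types $\mu_1,\dots,\mu_k$ with $p$ parts in all,
and $\nu_1,\dots,\nu_j$ with $P$ parts in all. Let $r$ be the sum of
$b-1$ over these $p+P$ parts, and let $c(n)=2n+2g-2-r$. We always assume
$2g-2+p>0$, so that $\oM_{g,p}$ exists.

\begin{definition}\label{Def:cycle}
Consider the connected $n$-sheeted genus $g$ coverings of $\CP^1$ with
types $\mu_1,\dots,\mu_k$ over $k$ fixed points, simple ramification
over $c(n)$ other fixed points, and types $\nu_1,\dots,\nu_j$ over $j$
moving points. They form a $j$-dimensional orbifold, compactified by
admissible coverings. The push-forward of its fundamental class to
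$\oM_{g,p+P}$ is denoted by $\widehat h_{g,n}(\mu|\nu)$. Forgetting the
$P$ preimages of the moving points gives the {\em Hurwitz cycle}
$h_{g,n}(\mu|\nu)$ on $\oM_{g,p}$.
\end{definition}

\begin{theorem}\label{Thm:A}
For any types $\mu_1,\dots,\mu_k,\nu_1,\dots,\nu_j$, the series
$$
H_g(\mu|\nu)=\sum_{n\geq1}\frac{h_{g,n}(\mu|\nu)}{c(n)!}\,q^n
$$
lies in $\A\otimes R_j(\oM_{g,p})$, and its degree in $X$ is at most
$\max(0,r+j+2-2g)$. The same holds on $\oM_{g,p+P}$ for the cycles
$\widehat h_{g,n}(\mu|\nu)$.
\end{theorem}

For $j=0$ the degree of the cycle is a Hurwitz number, and membership
in $\A$ is Theorem~2 of~\cite{Z1}, normalized as in Section~4.2 there.
Each individual Hurwitz cycle is tautological by a theorem of Faber and
Pandharipande~\cite{FP}. Nesterov, Schimpf and Schmitt~\cite{NSS} gave
a formula relating Hurwitz cycles to Gromov--Witten cycles, which
refines the ELSV formula~\cite{ELSV}. Theorem~\ref{Thm:A} describes how
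the cycles depend on~$n$.

\paragraph{SECTION~\ref{Sec:leading}} determines the leading term. The
cycle $h_{g,n}(\mu|\nu)$ vanishes for trivial reasons if $j>3g-3+p$, or
if some $\nu_i$ has all its parts equal to~$1$. The next theorem covers
all other cases.

\begin{theorem}\label{Thm:lead}
Suppose that $l=3g-3+p-j\geq0$ and that every $\nu_i$ has a part
greater than~$1$. Put
$$
N_0=5g-5+2p-j,\qquad N=N_0+2(P-j),
$$
$$
C=j!\,\prod_{b}w_b\;\prod_{i=1}^j\Bigl(\sum_{b\in\nu_i}
\frac{A_b}{b^{b-1}}\Bigr),
$$
where the first product runs over all $p+P$ parts. Then $H_g(\mu|\nu)$
has a pole of order exactly $N$ at $X=0$. The coefficient of $X^{-N}$ is
$$
C\,\prod_{i=0}^{P-j-1}(N_0+2i)\cdot K_l .
$$
Consequently
$$
\lim_{n\to\infty}\frac{h_{g,n}(\mu|\nu)}{c(n)!\;e^n\,n^{N/2-1}}
=\frac{C}{2^{N_0/2}\,\Gamma(N_0/2)}\;K_l .
$$
\end{theorem}

For $j=0$ and $k\leq1$ the leading term follows from~\cite{GJV} and from
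Kazarian's formula in~\cite{Z2}; see also~\cite{DYZ}. The case $j=0$,
$k=2$ was treated by X.~Li~\cite{XLi}. We know of no earlier general
form of either theorem for $j>0$. Together, the two theorems confine
$H_g(\mu|\nu)$ to an explicit finite-dimensional space, so a known number
of initial cycles determines all the others.

\paragraph{SECTION~\ref{Sec:examples}} illustrates the results on
divisors and curves in $\oM_{g,0}$.

\paragraph{List of notations.} The following symbols are used in
several sections.

\medskip\noindent
\begin{tabular}{lp{26em}}
$n$, $r$ & The number of sheets; the degeneracy.\\
$k$, $j$ & The numbers of fixed and of moving special points.\\
$d$, $l$ & The dimension and the codimension of a cycle.\\
$W$ & The Hodge bundle.\\
$\F$, $\V$ & The algebra of Section~\ref{Ssec:pieces}; its connected part.\\
$\dd_b$, $\one$, $\sigma$ & A $b$-sheeted disc; the elements of $\F$ that
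encode no ramification and simple ramification.\\
$L$, $M$, $Q$ & The operators of Sections~\ref{Ssec:ode}
and~\ref{Ssec:loc}.
\end{tabular}

\section{The algebra $\A$ and the moduli spaces}\label{Sec:A}

\subsection{Reminders}

We use the relation $Y=qe^Y$ and the estimate (see~\cite{Z1,Z2})
\begin{equation}\label{Eq:coef}
[q^n]\,X^{-N}\sim\frac{e^n\,n^{N/2-1}}{2^{N/2}\,\Gamma(N/2)}\qquad(N\geq1).
\end{equation}
The coefficients of a polynomial in $X$ are $O(e^nn^{-3/2})$.

The string and dilaton relations hold for cycles. If
$\pi:\oM_{h,m+1}\to\oM_{h,m}$ is the forgetful map and
$\Pi=\psi_1^{d_1}\cdots\psi_m^{d_m}$, then
$$
\pi_*\Pi=\sum_{i:\,d_i>0}\Pi/\psi_i,\qquad
\pi_*(\Pi\,\psi_{m+1})=(2h-2+m)\,\Pi .
$$
Applying one after the other gives, for $\pi:\oM_{g,p+1}\to\oM_{g,p}$,
\begin{equation}\label{Eq:K}
\pi_*K_{l+1}=(2g-2+p+l)\,K_l .
\end{equation}

We have $K_l\neq0$ for $0\leq l\leq3g-3+p$. Indeed, $l!\,K_l$ is
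$\kappa_1^l$ plus a sum of other monomials in the $\kappa$
classes~\cite{AC}. The class $\kappa_1$ is ample and the $\psi$ classes
are nef, so $K_l\,\kappa_1^{3g-3+p-l}$ has positive degree.

\subsection{A summation formula}

Let $\Lambda$ be a finite-dimensional local $\Q$-algebra. By a
{\em function} we mean a polynomial in $\zeta$ and $qe^\zeta$ over
$\Lambda$. A function $\phi$ has a unique primitive in $\zeta$ which is
such a polynomial without constant term. Its value at $\zeta=u$ is
denoted by $\int^u\phi$.

We regard $\oM_{0,1}$ and $\oM_{0,2}$ as points. For $2h-2+m>0$ put
$$
E_h(\phi_1,\dots,\phi_m)=c(W^*)\prod_{i=1}^m\sum_{a\geq0}
\phi_i^{(a)}(0)\,\psi_i^a\qquad\mbox{on }\oM_{h,m}.
$$
In the unstable cases put $E_0(\phi)=-\int^0\zeta\phi$ and
$E_0(\phi_1,\phi_2)=\int^0\phi_1\phi_2$. Thus $e^{b\zeta}$ stands for
$1/(1-b\psi)$ and $\zeta^a/a!$ for $\psi^a$. The unstable values are the
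customary $1/b^2$, $1/(b+b')$ and $(-1)^a/b^{a+1}$.

Let $T$ be a function congruent to $qe^\zeta$ modulo nilpotents. Put
$$
E^T_h(\phi_1,\dots,\phi_m)=\sum_{i\geq0}\frac1{i!}\,
\pi_*E_h(\phi_1,\dots,\phi_m,T,\dots,T),
$$
where $T$ is repeated $i$ times and $\pi$ forgets the corresponding
points. Let $\tY$ be the solution of $\tY=T(\tY)$ in the maximal ideal
of $\Lambda[[q]]$, and let $\tX=1-T'(\tY)$. For $T=qe^\zeta$ these are
$Y$ and $X$. The next formula is a version for cycles of those
in~\cite{IZ,GJV} and of Kazarian's formula in~\cite{Z2}.

\begin{proposition}\label{Prop:sum}
For $2h-2+m>0$, the class $E^T_h(\phi_1,\dots,\phi_m)$ equals
$$
\sum_{l\geq0}\frac{\tX^{-(2h-2+m+l)}}{l!}\,\pi_*\Bigl(c(W^*)
\prod_{i=1}^m\sum_{a\geq0}\phi_i^{(a)}(\tY)\psi_i^a
\prod_{i=m+1}^{m+l}\sum_{a\geq2}T^{(a)}(\tY)\psi_i^a\Bigr).
$$
The $l$th term has codimension at least $l$. Moreover,
$$
E_0^T(\phi)=\int^{\tY}(T-\zeta)\,\phi,\qquad
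E_0^T(\phi_1,\phi_2)=\int^{\tY}\phi_1\phi_2 .
$$
\end{proposition}

\paragraph{Proof.} Replace $\phi_i(\zeta)$ by $\phi_i(\zeta+u)$ and
$T(\zeta)$ by $T(\zeta+u)-u$. The string relation says that the
derivative of the resulting class in $u$ is zero. For $u=\tY$ the new
$T$ has no constant term. The dilaton relation then removes its linear
term, at the cost of the stated power of $\tX$.

In genus $0$, the degree of $E_0(\phi_1,\dots,\phi_m)$ is
$(\phi_1\cdots\phi_m)^{(m-3)}(0)$ for $m\geq3$. So the formula for
$E_0^T(\phi_1,\phi_2)$ is Lagrange inversion. It follows that both sides
of the formula for $E_0^T(\phi)$ have the same derivative with respect
to $T$, since $T-\zeta$ vanishes at $\tY$. They agree at $T=0$. \qed

\section{Multiplying families of coverings}\label{Sec:mult}

\subsection{Pieces}\label{Ssec:pieces}

A {\em piece} is a class in some $R_d(\oM_{h,\ell+m})$, with
$\ell\geq1$. The first $\ell$ points are {\em legs} and carry positive
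integer weights $b_1,\dots,b_\ell$. The other $m$ points are labeled
{\em marks}. The piece has $n=\sum b_i$ {\em sheets}, {\em dimension}
$d$ and {\em degeneracy}
$$
r=2h-2+\ell+n\;\geq\;n-1 .
$$
A {\em monomial} is an exterior product of pieces, taken up to
renumbering of the factors and of the legs. The numbers $n,d,r$ are
extended to monomials additively.

Fix an integer $G$ greater than $g$, $j$, $p+P$ and $4$. Labels are
taken from $\{1,\dots,G\}$. A monomial is set to zero if one of its
factors has genus or dimension greater than $G$, a repeated label, or no
legs. These conventions are compatible with all the gluings below.

The monomials with $n$ sheets then span a finite-dimensional space
$\F_n$, and $\F=\prod_{n\geq0}\F_n$ is a commutative algebra. Its unit is
the empty monomial~$\emptyset$. Let $\V\subset\F$ be the space of
(possibly infinite) sums of pieces. An {\em exponential} is an element
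$e^x$ with $x\in\V$. We extend scalars whenever necessary.

The {\em disc} $\dd_b$ is the point $\oM_{0,1}$ with a leg of weight $b$.
The {\em marked disc} $\dd_b^{(i)}$ is the point $\oM_{0,2}$ with such a
leg and a mark $i$. We put
$$
\one=e^{\dd_1},\qquad\sigma=\tfrac12\,\dd_2\,\one .
$$

To {\em contract} two classes along two sets of legs, we sum over all
weight-preserving bijections between these sets. For each bijection we
push forward by the map that glues the legs and stabilizes, and we
multiply by the product of the weights. Note that gluing a disc to a
point forgets this point.

For $x,y\in\F$, contract their components in $\F_n$ along all legs, and
keep the connected curves of genus $g$ with marks $1,\dots,p$. Multiply
by $q^n$ and sum over $n\geq1$. The result is denoted by
$\langle x,y\rangle\in R_*(\oM_{g,p})[[q]]$. We only consider it in
dimensions at most $G$.

\subsection{Operations}

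We use the spaces of stable relative maps to an unparameterized
genus~$0$ curve, with possibly disconnected source
(\cite{FP}, Sections 0.2.3 and~1.2). The target has special points
$o_1,\dots,o_m,o_\infty$, where $m\geq1$. Their profiles are partitions
of $n$, and all their preimages are numbered. In addition there are $f$
{\em free} ramification points, counted with multiplicity, and
$m+f\geq2$. The virtual dimension is $m+f-2$. For $f=0$ we get the space
of admissible coverings with its fundamental class.

Let $\Psi$ be the cotangent class at $o_\infty$. Push $\Psi^i$ times the
virtual class forward to the moduli spaces of the components of the
source. Contract the preimages of $o_1,\dots,o_m$ with
$x_1,\dots,x_m\in\F_n$. Sum over all sources and profiles, dividing by
the numbers of automorphisms of the $m+1$ profiles. We denote the result by
$$
\{x_1,\dots,x_m\}_{f,i},
$$
and omit the indices if $f=i=0$. Its legs are the preimages of
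$o_\infty$. Two known facts are needed.

\begin{itemize}
\item The push-forwards above are tautological (\cite{FP}, Theorem~2).
Hence the operations take values in $\F_n$.
\item {\em The splitting formula}~\cite{JLi,AF}. Consider the divisor
where the target has a node, with a given distribution of the special
points and given numbers of free points on its two sides. Its
intersection with the virtual class is the contraction of the virtual
classes of the two sides, summed over the profiles $\lambda$ at the node
with weights $1/|\Aut\,\lambda|$.
\end{itemize}

An operation adds $m+f-2-i\geq0$ to the total dimension of its arguments.
By the Riemann--Hurwitz formula it adds $f$ to their total degeneracy.
We have $\{\one,x\}=x$. For $m\geq2$ we have $\{\one,x_1,\dots,x_m\}=0$,
because moving an unramified point does not change the source.

Write $\tau^m$ for $m$ copies of $\tau\in\F$, and put
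$$
x*_\tau y=\sum_{m\geq0}\frac1{m!}\,\{x,y,\tau^m\}.
$$
This sum is finite on each $\F_n$. The product is commutative with unit
$\one$, and $\langle x*_\tau y,y'\rangle$ is symmetric. It is associative
by the splitting formula, since the boundary points of $\oM_{0,4}$ are
equivalent.

\subsection{A differential equation}\label{Ssec:ode}

As in genus $0$ Gromov--Witten theory (see~\cite{Giv}), introduce the
operator
$$
L(\tau,u;z)\,x=x+\sum_{m+f\geq1}\ \sum_{i\geq0}
\frac{u^f}{m!\,z^{i+1}}\,\{x,\tau^m\}_{f,i},
$$
and let $B(\tau,u)$ be its coefficient of $1/z$. We write $L(\tau;z)$
for $L(\tau,0;z)$. On $\F_n$, each coefficient of $L$ is a polynomial in
$\tau$ and $u$. If every term of $\tau$ has positive degeneracy or a
nilpotent coefficient, then $L$ is a polynomial in $1/z$ on $\F_n$. We
give $z$ a numerical value only in this case.

\begin{proposition}\label{Prop:ode}
We have $z\,dL=L\,dB$, where $d$ is the differential in $\tau$ and $u$.
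In particular,
\begin{equation}\label{Eq:ode}
z\,\partial_aL(\tau;z)=L(\tau;z)\circ(a*_\tau).
\end{equation}
The inverse of $L$ is given by the same sum as $L$, with $-z$ in place
of $z$ and with the cotangent class at $o_1$ in place of $\Psi$. Thus
$L(\tau;z)^{-1}$ is adjoint to $L(\tau;-z)$.
\end{proposition}

\paragraph{Proof.} On the component of the target containing $o_\infty$,
take a coordinate $\zeta$ with a pole at $o_\infty$. Extend it by
constants to the other components. Let $o$ be another special point or a
free point; it never meets $o_1$. The covector
$(\zeta(o)-\zeta(o_1))\,d(1/\zeta)$ at $o_\infty$ does not depend on
$\zeta$. It vanishes, to first order, exactly on the divisors where a
node separates $o_1$ and $o$ from $o_\infty$.

If $o$ is a special point, this expresses $\Psi$ as the sum of these
divisors. If we multiply the covectors over the free points, which form
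a divisor in families~\cite{FanP,Nes}, we express $f\Psi$ as a sum of
divisors, each counted with the number of free points on the side of
$o_1$. The splitting formula turns these relations into
$z\,dL=dB+(L-1)\,dB$.

Exchanging $o_1$ and $o_\infty$ shows that the second operator $L'$ of
the statement satisfies $-z\,dL'=dB\,L'$. So $L'L$ is constant, equal
to~$1$. \qed

\bigskip

Put $\tau_f=\{\one\}_{f,0}$ and $\tau^\circ=\sum_{f\geq1}\tau_f$. The
element $\tau_f$ has degeneracy $f$ and dimension $f-1$, and
$\tau_1=\sigma$. The next statement trades free points for special ones.
It is a form of the wall-crossing of~\cite{Nes,NSS}, for which we give a
direct proof.

\begin{proposition}\label{Prop:mirror}
We have $L(0,1;z)=L(\tau^\circ;z)$.
\end{proposition}

\paragraph{Proof.} Work on $\F_n$ over $\Q[[u]]$. Differentiating
$z\,dL=L\,dB$ gives $dB\wedge dB=0$, so all first derivatives of $B$
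commute. Put $\varphi=B(\tau,u)\one$. As $\varphi=\tau+O(u)$, we can take
$(\varphi,u)$ as coordinates. Let $\partial$ be the derivative in $u$ at
fixed $\varphi$. Then $(\partial B)\one=0$, and hence
$(\partial B)(\partial_aB)\one=0$ for all $a\in\F_n$. The vectors
$(\partial_aB)\one=a+O(u)$ span the whole space. Therefore
$\partial B=0$ and $\partial L=0$, that is,
$L(\tau,u;z)=L(\varphi;z)$. For $\tau=0$ both sides are polynomials
in $u$, and we set $u=1$. \qed

\subsection{Local elements}

An element $\eta\one$ with $\eta\in\V$ is called {\em local}. Both
proofs below use a familiar observation (compare~\cite{BSSZ}): a family
of coverings contributes nothing if some components can be moved over
the target without changing the source.

\begin{proposition}\label{Prop:factors}
Let $\xi_1,\dots,\xi_m$ be monomials. Then
$\{\xi_1\one,\dots,\xi_m\one\}$ is a finite linear combination of
elements $\xi\one$, where $\xi$ is a monomial.

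For $m=2$ it is $\xi_1\xi_2\one$ plus terms with fewer factors.

For $m\geq3$, each $\xi$ has at least $m-1$ factors fewer than
$\xi_1\cdots\xi_m$. If at most one $\xi_i$ has marks, the same holds for
the number of unmarked factors.
\end{proposition}

\paragraph{Proof.} Glue the factors of the $\xi_i$ to a covering. The
connected components meeting none of these factors are single sheets,
and they sum to $\one$. The other components give $\xi$. Their number is
bounded and their total degeneracy is fixed, so the sum is finite. If
$m=2$ and no two factors are joined, we get $\xi_1\xi_2$.

Suppose that the $v$th component involves $m_v$ of the monomials
$\xi_i$. It depends only on the corresponding $m_v$ points of $\C$ up to
affine maps, hence on $\max(0,m_v-2)$ parameters. The contribution
vanishes unless these numbers add up to at least $m-2$. For $m\geq3$
this implies $\sum(m_v-1)\geq m-1$. Finally, forming the $v$th component
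lowers the number of factors by at least $m_v-1$. Under the assumption
on marks, it lowers the number of unmarked factors by at least as much.
\qed

\begin{proposition}\label{Prop:exp}
Let $a$ and $\tau$ be local elements depending polynomially on a
parameter $v$. Let $x(v)$ be a solution of $dx/dv=a*_\tau x$ that is
polynomial on each $\F_n$. If $x(0)$ is an exponential, so is $x(v)$.

In particular, $L(\tau';z)^{-1}L(\tau'';z)$ takes exponentials to
exponentials for local $\tau'$ and $\tau''$.
\end{proposition}

\paragraph{Proof.} To compute $\{e^\xi,a,\tau^m\}$ for $\xi\in\V$, put
$o_1=0$ and $o_\infty=\infty$. First glue $a$ and the copies of $\tau$ to
the covering. Each of these arguments has one piece besides the discs
of $\one$. The components meeting none of these pieces are cylinders
$\zeta\mapsto\zeta^b$. If there are two other components, one of them
can be rescaled by $\C^*$ independently, and the contribution vanishes.
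So there is just one.

Now glue $e^\xi$. Its factors are either attached to that component or
pass unchanged through the cylinders. Hence
$a*_\tau e^\xi=\Phi(\xi)\,e^\xi$, with $\Phi(\xi)\in\V$. The $n$-sheeted
part of $\Phi(\xi)$ is a polynomial in the parts of $\xi$ with at most
$n$ sheets. Solve $d\xi/dv=\Phi(\xi)$ in power series in $v$. By
uniqueness, $x(v)=e^{\xi(v)}$.

For the last assertion, apply~(\ref{Eq:ode}) along the segment from
$\tau''$ to $\tau'$. \qed

\section{Hurwitz cycles and the algebra $\A$}\label{Sec:cycles}

\subsection{The bracket}

For $x_i,y_i\in\F$ define
$$
\la x_1,\dots,x_k\,|\,y_1,\dots,y_j\ra=
\partial_{y_1}\cdots\partial_{y_j}
\bigl\langle x_1*_\tau\cdots*_\tau x_k,\;\exp(\sigma*_\tau)\one
\bigr\rangle\Big|_{\tau=0}.
$$
We call the $x_i$ {\em fixed} entries and the $y_i$ {\em moving} entries.
Each entry will be a monomial times $\one$, and its {\em factors} are
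those of this monomial. The dimension of the bracket is $j$ plus the
total dimension of the entries. A moving entry $\one$ makes the bracket
vanish.

Consider the term with $c$ copies of $\sigma$. We may assume $k+c\geq3$
by adding fixed entries $\one$. By the splitting formula, this term is
$1/c!$ times the contraction of the entries with the cycle of coverings
lying over a fiber of $\oM_{0,k+c+j}\to\oM_{0,k+c}$, namely the fiber
over a trivalent tree. All fibers are equivalent, so we may take a
general one. Therefore
\begin{equation}\label{Eq:bracket}
H_g(\mu|\nu)=\la x\,|\,y\ra\quad\mbox{for}\quad
x_i=\one\prod_{b\in\mu_i}\frac{\dd_b^{(\cdot)}}b,\quad
y_i=\one\prod_{b\in\nu_i}\frac{\dd_b}b,
\end{equation}
where the marked discs have distinct labels. Using marked discs in the
$y_i$ as well, and $p+P$ in place of $p$, gives the series of the cycles
$\widehat h$.

The next identity is a form of the Hertling--Manin
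identity~\cite{HerMan}. For a list $y$ and a set $J$ of its indices, we
write $y_J$ and $y_{\bar J}$ for the two complementary sublists.

\begin{proposition}\label{Prop:diag}
We have
\begin{align*}
\la x,a'\,|\,a,y\ra+\la x,a\,|\,a',y\ra
=\sum_J\Bigl(&\la x\,|\,\{a,a',y_J\},y_{\bar J}\ra\\
&+\sum_{i=1}^k\la x_1,\dots,\{a,a',x_i,y_J\},\dots,x_k\,|\,y_{\bar J}\ra\\
&+\la x,\{a,a',\sigma,y_J\}\,|\,y_{\bar J}\ra\Bigr).
\end{align*}
\end{proposition}

\paragraph{Proof.} A general fiber of $\oM_{0,k+c+2}\to\oM_{0,k+c}$ is
$\CP^1\times\CP^1$ blown up at $k+c$ points of the diagonal. The sum of
the two rulings is equivalent to the strict transform of the diagonal
plus the exceptional curves. Pull this relation back by the map that
forgets the points carrying $y$, and apply the splitting formula. The
strict transform gives the first line, and the exceptional curves give
the other two. \qed

\bigskip

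This allows us to {\em reduce} any bracket. Suppose that a moving entry
is $\xi\xi'\one$ with $\xi,\xi'\neq\emptyset$. Take $a=\xi\one$ and
$a'=\xi'\one$. By Proposition~\ref{Prop:factors}, our bracket occurs in
the first line for $J=\emptyset$, and every other term has fewer factors
in its moving entries. By induction, {\em every bracket is a finite
linear combination of brackets with local moving entries.}

\subsection{Localization}\label{Ssec:loc}

Let $\xi$ be a monomial whose legs have weights $b_1,\dots,b_m$. Consider
stable maps to a parameterized $\CP^1$, relative to $\infty$, with $m$
marked points. The source may be disconnected, and a connected component
may be contracted if it carries a marked point. Let $\C^*$ act with
tangent weight $z$ at $0$. Cap the equivariant virtual class with
$\prod\psi_i^{b_i-1}{\rm ev}_i^*[0]$ and push it forward to the moduli
spaces of the components of the source. Glue the $i$th marked point to
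the $i$th leg of $\xi$. Sum over all sources and all profiles $\lambda$
at $\infty$, with weights $1/|\Aut\,\lambda|$. We denote the result by
$Q(z)\xi$. Its components are polynomials in $z$.

The relative localization formula (\cite{GV}; \cite{FP}, Section~1.3)
has two kinds of terms. Let $M(z)\xi$ be the contribution of the fixed
maps with unexpanded target. It is multiplicative over the connected
components of the source. At $z=1$, a component with profile
$(b'_1,\dots,b'_\ell)$ contributes
\begin{equation}\label{Eq:vertex}
c(W^*)\;\prod_{i=1}^\ell\frac{w_{b'_i}}{1-b'_i\psi_i}\;
\prod_{\mbox{\scriptsize its marked points}}\psi^{b-1},
\end{equation}
with the unstable conventions of Section~\ref{Sec:A}. The other fixed
maps contribute the contraction of $M(z)\xi$ with a space of maps to an
unparameterized target with two special points, carrying the class
$1/(-z-\Psi_{o_1})$. By Propositions~\ref{Prop:ode}
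and~\ref{Prop:mirror}, the formula therefore reads
\begin{equation}\label{Eq:loc}
Q(z)=L(\tau^\circ;z)^{-1}M(z).
\end{equation}

We also record a dimension count. Consider a term of $Q(z)$ that contains
$z^i$ and takes $n$ sheets to $n'$ sheets. Let the $v$th component of
the source have genus $h_v$, with $\ell_v$ points over $\infty$ and
$m_v$ marked points. This term raises the dimension by
\begin{equation}\label{Eq:dim}
\delta=\sum_v(2h_v-2+\ell_v+m_v)+n'-n+i,
\end{equation}
and it raises the degeneracy by $\delta-i$. The part of $Q(z)\emptyset$
of degeneracy $0$ is $\one$.

\begin{proposition}\label{Prop:local}
The element $\tau^\circ$ is local.
\end{proposition}

\paragraph{Proof.} Suppose that $\tau'=\tau_1+\dots+\tau_{f-1}$ is local.
Since $M(z)\emptyset$ is an exponential, Proposition~\ref{Prop:exp} gives
$L(\tau';z)^{-1}M(z)\emptyset=e^{\xi(z)}$, where $\xi(z)$ is a sum of
pieces. By~(\ref{Eq:loc}), up to terms of degeneracy greater than $f$,
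$$
e^{\xi(z)}\equiv Q(z)\emptyset+\tau_f/z .
$$
So $\xi(z)$ is polynomial in $z$ in degeneracies below $f$. Let $\xi_f$
be its part of degeneracy $f$. Comparing the coefficients of $1/z$ gives
$\tau_f=([z^{-1}]\xi_f)\,\one$. \qed

\bigskip

From now on $Q$, $M$ and $L(\tau)$ denote the values at $z=1$.

\subsection{A sum over graphs}\label{Ssec:graphs}

Consider a bracket with local moving entries $y_i=\eta_i\one$, where the
$\eta_i$ are pieces. Let $\xi_\alpha$ run over the factors of the fixed
entries. Attach a parameter $s_i$ to $\eta_i$ and a parameter $t_\alpha$
to $\xi_\alpha$. Let $\Lambda$ be the commutative $\Q$-algebra generated
by the parameters, with their squares set to zero. Put
$$
s=\sum s_iy_i,\qquad
\widetilde x_i=\one\,\exp\sum t_\alpha\xi_\alpha,\qquad
\widetilde x=\widetilde x_1*_s\cdots*_s\widetilde x_k,
$$
where the second sum runs over the factors of $x_i$. We study the series
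$$
\tH=\bigl\langle\widetilde x,\;L(s)^{-1}L(s+\tau^\circ)\,\one\bigr\rangle .
$$

\begin{proposition}\label{Prop:lowest}
Let $J\subset\{1,\dots,j\}$ contain the indices of all marked $\eta_i$.
The coefficient of $\prod t_\alpha\prod_{i\in J}s_i$ in $\tH$ is
$\la x\,|\,y_J\ra$ plus classes of greater dimension.
\end{proposition}

\paragraph{Proof.} By~(\ref{Eq:ode}), the operator
$U(v)=L(s)^{-1}L(s+v\tau^\circ)$ satisfies
$dU/dv=U\circ(\tau^\circ*_{s+v\tau^\circ})$. Each use of $\tau^\circ$ from
the subscript adds to the dimension, and so does each $\tau_f$ with
$f\geq2$. Without these terms we get $U(1)=\exp(\sigma*_s)$. \qed

\bigskip

To a monomial multiplied by some parameters we assign two numbers. Its
{\em order} is its dimension plus the number of parameters. Its
{\em charge} is its value of $r-d$, minus the values of $r-d$ for the
pieces to which these parameters are attached. Thus $s$ and the
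$\widetilde x_i$ have charge $0$, while $\tau^\circ$ has charge $1$.

Let $\V^-\subset\V\otimes\Lambda$ be spanned by the terms of positive
order and nonpositive charge. Their degeneracy is bounded, so $\V^-$ is
{\em finite-dimensional}. Put $\E=\{e^I\one:I\in\V^-\}$. Equivalently,
$\E$ consists of the exponentials that have no terms of positive charge
and whose part of order $0$ is $\one$.

\begin{proposition}\label{Prop:E}
(i) $L(s;-1)\,\widetilde x\in\E$.

(ii) $L(\tau^\circ)^{-1}L(s+\tau^\circ)\,\one\in\E$.

(iii) Every element of $\E$ equals $Q(e^I)$ for some $I\in\V^-$.
\end{proposition}

\paragraph{Proof.} (i) Let $a=I\one$ with $I\in\V^-$. The operator
$a*_s$ raises the order and does not raise the charge. By
Proposition~\ref{Prop:exp}, $\exp(a*_s)\one$ lies in $\E$. It equals
$e^{I+\cdots}\one$, where the dots are at least quadratic in $I$. By
induction on the order, every element of $\E$ has this form. So $\E$ is
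closed under $*_s$, and $\widetilde x\in\E$. The operator $L(s;-1)$
preserves exponentials, does not raise the charge, and is the identity
modulo the parameters. Hence it preserves $\E$.

(ii) This is an exponential by Propositions~\ref{Prop:exp}
and~\ref{Prop:local}, and it equals $\one$ for $s=0$. The operator
$s*_{\tau^\circ+vs}$ does not raise the charge, because each use of the
subscript adds $1$ to the dimension. We conclude by~(\ref{Eq:ode}).

(iii) We use the triangular relation between descendants and
ramification conditions, as in~\cite{OP}. Since $I$ has positive order,
only finitely many terms of $e^I$ contribute to each component of
$M(e^I)$. By multiplicativity $M(e^I)$ is an exponential, and
by~(\ref{Eq:loc}) so is $Q(e^I)$. The dimension count shows that $Q$ does
not raise the charge. Thus $Q(e^I)=e^{\rho(I)}\one$ for a polynomial map
$\rho:\V^-\to\V^-$.

Let $\rho_1$ be the linear part of $\rho$ with $\delta=0$. In a term of
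$\rho_1$ the glued curve is connected, so $m_v\geq1$ for all $v$. Hence
$2h_v-2+\ell_v+m_v\geq0$, with equality only for $h_v=0$ and
$\ell_v=m_v=1$. By~(\ref{Eq:dim}) we have $n'\leq n$, and equality forces
$i=0$ and all components to be of this kind.

For one such component of degree $b'$, the integral of
$\psi^{b-1}{\rm ev}^*[0]$ is $1/b!$ if $b'=b$ (\cite{OP}, Section~1), and
$0$ otherwise. These integrals multiply over the components~\cite{AF}.
So $\rho_1$ multiplies a piece by $\prod1/b_i!$, up to terms with fewer
sheets, and is invertible. All the other nonconstant terms of $\rho$ are
nonlinear or raise the dimension. Therefore $\rho$ is onto, by induction
on the order. \qed

\bigskip

By~(\ref{Eq:loc}) and the adjointness in Proposition~\ref{Prop:ode}, we
obtain $I,I'\in\V^-$ such that
\begin{equation}\label{Eq:key}
\tH=\bigl\langle e^{\dd_1+I'},\;M(e^I)\bigr\rangle .
\end{equation}
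The element $I$ depends only on $s$. So does the part of $I'$ that
involves no $t_\alpha$.

Expanding the exponentials turns~(\ref{Eq:key}) into a sum over connected
bipartite graphs of total genus $g$, with weights $1/|\Aut|$.

A {\em black} vertex carries $\dd_1$ or a term of $I$ or $I'$, and its
legs are the edges at this vertex. A leg of weight $b$ carries the
function $b\,w_b\,(qe^\zeta)^b$ if it belongs to $\dd_1$ or $I'$. It
carries $\zeta^{b-1}/(b-1)!$ if it belongs to $I$.

A {\em white} vertex has a genus $h$. By~(\ref{Eq:vertex}) it carries the
class $E_h(\phi_1,\dots,\phi_m)$, where the $\phi_i$ are the functions on
its edges.

The classes are glued along the edges. We also allow the graphs without
$\dd_1$ and $I'$, which changes only the constant term of the series.

\subsection{Proof of Theorem~\ref{Thm:A}}

We prove that every bracket lies in $\A\otimes R_*(\oM_{g,p})$ and has
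degree at most $\max(0,r+j+2-2g)$ in $X$, where $r$ is the total
degeneracy of its entries. By~(\ref{Eq:bracket}) this implies the theorem.

No step of the reduction increases $r+j$, so we may assume that the
moving entries are local. By Proposition~\ref{Prop:lowest}, the bracket
is the part of $\tH$ that contains all parameters and has dimension
$j+d_0$, where $d_0$ is the total dimension of the entries.

Sum over the vertices $\dd_1$ using Proposition~\ref{Prop:sum} with
$T=qe^\zeta$. The remaining black vertices have positive order and come
from the finite-dimensional space $\V^-$. Hence only finitely many graphs
remain. Every function becomes a polynomial in $Y$ at $\zeta=Y$, because
$qe^Y=Y$. So each white vertex contributes a Laurent polynomial in $X$
with tautological coefficients. This proves the first assertion.

Consider a white vertex whose edges have weights $b_1,\dots,b_m$. The
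formulas of Proposition~\ref{Prop:sum}, including the unstable ones,
bound its degree in $X$ by $\sum b_i-(2h-2+m)$. The sum of
$2h-2+(\mbox{number of edges})$ over all vertices is $2g-2$. So the
degree of a graph is at most $r_\bullet+2-2g$, where $r_\bullet$ is the
total degeneracy of its black vertices. These vertices have nonpositive
charge and total dimension at most $j+d_0$. Thus
$r_\bullet\leq(j+d_0)+(r-d_0)=r+j$. \qed

\section{The leading term}\label{Sec:leading}

The individual graphs of the last proof can have poles of much higher
order than their sum. We account for the cancellations by a change of
variable from $X$ to $\tX$. The constants that appear are then fixed by
genus $0$.

\subsection{Simplest cases: $\oM_{0,3}$ and $\oM_{0,4}$}

Let $H_b$ be the series $H_0(\mu|\nu)$ for $\mu=((b),(1),(1))$ and
$j=0$. Hurwitz's formula $(2n-2)!\,n^{n-3}/n!$ for the number of simple
genus $0$ coverings gives $H_1=Z$.

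\begin{proposition}\label{Prop:04}
For $\mu=((1),(1),(1),(1))$ and one moving point of type $(b)$, we have
$$
H_0(\mu|\nu)=b\sum_{b'+b''=b}H_{b'}H_{b''}\cdot[\oM_{0,4}].
$$
\end{proposition}

\paragraph{Proof.} We count the preimages of the boundary point $(12|34)$.
The source can degenerate only when the moving point meets a fixed one.
If every component over the resulting bubble has one node, the stable
model is smooth, since the bubble carries at most one mark.

The only other case is a collision with a simple ramification point whose
transposition cuts the $b$-cycle into cycles of lengths $b'$ and $b''$.
The bubble is then covered by $\zeta^{b'}(\zeta-1)^{b''}$ and by single
sheets. The rest of the source has two components, which must carry the
marks $1,2$ and $3,4$ respectively. After summing over the distributions
of the simple ramification points, such limits are counted by
$H_{b'}H_{b''}$.

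Let $\varepsilon$ be the distance between the colliding points. There are
$b'b''$ coverings near each limit. On each of them the two nodes have
smoothing parameters of orders $\varepsilon^{1/b'}$ and
$\varepsilon^{1/b''}$, and the cross-ratio vanishes as their product. So
the multiplicity is $b'b''(1/b'+1/b'')=b$. \qed

\subsection{Pruning the graphs}

\begin{proposition}\label{Prop:top}
Consider a bracket of dimension $d\leq3g-3+p$. Suppose that its moving
entries are local and unmarked, and that every factor of its fixed
entries has a mark. Then its pole at $X=0$ has order at most
$5g-5+2p-d$, and the inequality is strict if some entry has positive
dimension.

If the entries are as in~(\ref{Eq:bracket}) with $\nu_i=(b_i)$, the
coefficient of $X^{-(5g-5+2p-j)}$ is
$$
j!\;\prod_{i=1}^j\frac{b_iA_{b_i}}{b_i!}\;
\prod_{b\in\mu_1,\dots,\mu_k}w_b\cdot K_{3g-3+p-j}.
$$
\end{proposition}

\paragraph{Proof.} We work with the coefficient of $\prod t_\alpha$ in
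$\tH$, in all dimensions at once.

{\bf Step 1: removing the trees.} As in the simplification of graphs
in~\cite{Z1}, erase unmarked genus $0$ vertices of valency $1$ for as
long as possible. Call what is left the {\em core}. An erased tree
forgets the point where it was attached and multiplies the class by a
number. Only the zero-dimensional classes in the tree contribute to this
number.

Let $\phi_1,\phi_2,\dots$ be the finitely many functions carried by the
legs. The trees attached to a white vertex add up to a function $T$. The
trees attached to a leg with function $\phi_i$ add up to
$\omega_i=E_0^T(\phi_i)$. Decomposing a tree at its root gives
$$
T=qe^\zeta+\sum_iP_i(\omega)\,\phi_i .
$$
The $P_i$ are polynomials. Their coefficients are nilpotent, since a term
of positive order and dimension $0$ contains a parameter. The trees are
unmarked and so contain no $t_\alpha$. Hence {\em $T$, $\tY$ and $\tX$
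depend only on $s$}, and not on $g$ or on the fixed entries.

Thus $\tH$ is a finite sum over cores. White vertices carry $E_h^T$, and
black vertices carry classes that are polynomial in the $\omega_i$.

{\bf Step 2: the variable $\tX$.} Put $V=qe^{\tY}$. The definitions of
$\tX$ and $\tY$ and Proposition~\ref{Prop:sum} give
$$
V=1-\tX+\cdots,\qquad\tY=V+\cdots,\qquad
\omega_i=(\mbox{a polynomial in }\tY,V)+\cdots,
$$
where the dots are polynomials in $\tY,V,\omega$ with nilpotent
coefficients. Repeated substitution expresses $\tY$, $V$ and the
$\omega_i$ as {\em polynomials in $\tX$}. In particular
$T''(\tY)=\theta+O(\tX)$, where $\theta-1$ is nilpotent.

{\bf Step 3: the pole in $\tX$.} The genus $0$ vertices of the core with
two edges or marks in total contribute polynomials in $\tX$. Removing
them leaves a stable graph, whose vertices satisfy
$\sum(2h-2+m)=2g-2+p$ and $2h-2+m>0$. A black vertex has no pole. By
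Proposition~\ref{Prop:sum}, a white vertex has a pole of order at most
$2h-2+m+l'$ in codimension $l'$. Each edge adds $1$ to the codimension.

So in codimension $l$ the pole has order at most $2g-2+p+l$. This order
is reached only if the stable graph is one white vertex without edges.
By Proposition~\ref{Prop:sum} again, the leading term is
\begin{equation}\label{Eq:top1}
\gamma\,\theta^l\,K_l\;\tX^{-(2g-2+p+l)},
\end{equation}
where $\gamma\in\Lambda$ does not depend on $l$.

{\bf Step 4: back to $X$.} Apply Step~3 with the same $s$, with $g=0$,
and with three fixed entries $\dd_1^{(i)}\one$. Only dimension $0$ occurs
on $\oM_{0,3}$. By Proposition~\ref{Prop:lowest}, the series is
independent of $s$ and equals $H_1=Z$. Therefore
$$
1/X=1+Z=\Pi(\tX)/\tX
$$
for a polynomial $\Pi$. Modulo nilpotents $\tX=X$, and so $\Pi=1$.
Iterating the equation $\tX=X\,\Pi(\tX)$ shows that $\tX/X$ is a
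polynomial in $X$ congruent to $1$ modulo nilpotents. Such a polynomial
is invertible. Let $\theta'$ be its constant term, and put
$\lambda=\theta'/\theta$. Then~(\ref{Eq:top1}) says that the leading term
in dimension $d$ is
\begin{equation}\label{Eq:top2}
\gamma'\,\lambda^d\,K_{3g-3+p-d}\;X^{-(5g-5+2p-d)}.
\end{equation}
Here $\gamma'$ does not depend on $d$, and $\lambda$ depends only on $s$.
This proves the bound on the order of the pole.

{\bf Step 5: the constants.} By Proposition~\ref{Prop:lowest}, the part
of dimension $0$ does not involve $s$. Since $K_{3g-3+p}\neq0$, neither
does $\gamma'$. If a fixed entry has positive dimension, this part
vanishes and $\gamma'=0$.

For the fixed entries of~(\ref{Eq:bracket}), we compute $\gamma'$ at
$s=0$. The only black vertices of dimension $0$ with at most one mark are
then $\dd_1$ and the marked discs $\dd_b^{(\cdot)}/b$. The latter
contribute $w_bY^b$, so $\gamma'=\prod w_b$. In particular,
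$H_b=w_bX^{-1}+O(1)$.

Now take $g=0$, four fixed entries $\dd_1^{(i)}\one$, and $d=1$. The
coefficient in~(\ref{Eq:top2}) is $\lambda$ itself. By
Proposition~\ref{Prop:lowest},
$$
\lambda=1+\sum\lambda_is_i,
$$
with $\lambda_i=0$ if $\eta_i$ has positive dimension. If
$\eta_i=\dd_b/b$, Proposition~\ref{Prop:04} gives
$\lambda_i=b\sum w_{b'}w_{b''}=bA_b/b!$. It remains to take the
coefficient of $s_1\cdots s_j$ in~(\ref{Eq:top2}). \qed

\subsection{Proof of Theorem~\ref{Thm:lead}}

Consider a bracket of dimension $d\leq3g-3+p$ whose moving entries are
unmarked and different from $\one$. Let $\chi$ be the number of unmarked
factors in all its entries minus the number of moving entries. We claim
that {\em its pole has order at most $5g-5+2p+2\chi-d$, with strict
inequality if some entry has positive dimension.}

First let the moving entries be local. Then the fixed entries have $\chi$
unmarked factors. Give each of them a mark, by gluing a sphere with three
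special points to one of its legs. Our bracket is the push-forward of
the resulting bracket on $\oM_{g,p+\chi}$. The claim follows from
Proposition~\ref{Prop:top}.

In general, follow the reduction. We apply
Proposition~\ref{Prop:factors} to the terms of
Proposition~\ref{Prop:diag}.

\begin{itemize}
\item The two terms on the left have the same $\chi$ as our bracket.
\item In the first line, the other terms with $J=\emptyset$ have fewer
factors. For $J\neq\emptyset$ we lose at least $|J|+1$ factors and
exactly $|J|$ moving entries. In both cases $\chi$ drops.
\item In the second line we lose at least $|J|+2$ unmarked factors and
exactly $|J|+1$ moving entries, so $\chi$ drops.
\item In the third line $\sigma$ supplies one more factor, so $\chi$
does not increase. The new fixed entry has positive dimension.
\end{itemize}

In no term does the total dimension of the entries decrease. The claim
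follows by induction. We also see that, up to terms with a smaller pole,
$$
\la x\,|\,\xi\xi'\one,y\ra\equiv
\la x,\xi'\one\,|\,\xi\one,y\ra+\la x,\xi\one\,|\,\xi'\one,y\ra .
$$

For the bracket~(\ref{Eq:bracket}) we have $d=j$ and $\chi=P-j$, so the
bound is $N$. By the last relation, the coefficient of $X^{-N}$ is a sum
over the ways to choose one part in each $\nu_i$. The chosen parts move,
while the other $P-j$ parts become fixed.

Mark these other parts and apply Proposition~\ref{Prop:top}. A fixed part
contributes $w_b$, and a moving part contributes
$bA_b/b!=w_bA_b/b^{b-1}$. The sum over all choices is $C\,K_{l+P-j}$ on
$\oM_{g,p+P-j}$. Now forget the added marks using~(\ref{Eq:K}). As
$2g-2+p+l=N_0$, we obtain $C\prod_{i=0}^{P-j-1}(N_0+2i)\,K_l$.

This class is nonzero, because $K_l\neq0$ and $A_b>0$ for $b\geq2$. The
limit follows from~(\ref{Eq:coef}) and the identity
$$
2^{N/2}\,\Gamma(N/2)=2^{N_0/2}\,\Gamma(N_0/2)\prod_{i=0}^{P-j-1}(N_0+2i).
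$$
\qed

\section{Divisors and curves in $\oM_{g,0}$}\label{Sec:examples}

Take $g\geq2$ and $k=0$, and let all moving points be simple. Then
$C=2^jj!$ and $N=5g-5-j$. Each point that is allowed to move lowers the
order of the pole by one.

For $j=3g-4$ the Hurwitz cycles are divisors. By Theorem~\ref{Thm:lead}
their rays converge to the ray of $\kappa_1$. In particular, they are
ample for all large $n$.

For $j=1$ we get curves of the kind studied by Harris and
Morrison~\cite{HM}. In genus $2$ they give an independent check of both
theorems. Put $D=q\,\partial/\partial q$. The genus $1$ coverings with one
distinguished sheet are counted by $S=Z^2/24$ (see~\cite{Z1}). The
argument of Proposition~\ref{Prop:04} gives the intersections of
$H=H_2(\emptyset\,|\,(2))$ with the two boundary classes:
$$
H\cdot\delta_0=DS-S=\frac{Z^2(1+Z)^2}{12}-\frac{Z^2}{24},\qquad
H\cdot\delta_1=S^2=\frac{Z^4}{576}.
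$$
Both series have degree $0$ in $X$, which is the bound of
Theorem~\ref{Thm:A}. Their coefficients of $X^{-4}$ are the values
required by Theorem~\ref{Thm:lead}:
$$
2K_2\cdot\delta_0=\frac12\int_{\oM_{1,4}}\psi_1^2\psi_2^2=\frac1{12},\qquad
2K_2\cdot\delta_1=\Bigl(\int_{\oM_{1,2}}\psi_1^2\Bigr)^2=\frac1{576}.
$$

\end{document}
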